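# A SHORT PROOF OF POSTERIOR CONCENTRATION IN MOMENT INEQUALITY MODELS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the main theorem of Liao and Jiang (2010). The theorem says that the limited information posterior of a moment inequality model is exponentially small away from the identified region and bounded below on every open subset of it. Both statements are read off from one finite-sample inequality, which bounds the likelihood above and below in terms of the distance from the sample moments to the nonnegative orthant. The argument also gives the exact exponent and allows general priors on the bias parameter. We show by example that two conditions used in the original proof, but not listed in its statement, cannot be omitted.

## 1. Introduction.

1.1. *Formulation of the problem.* Let $X^n=\{X_1,\ldots,X_n\}$ be i.i.d. or stationary observations of a random vector $X$. Let $m(X,\theta)\in\mathbb R^p$ be a known, jointly measurable moment function, integrable for each $\theta\in\Theta\subset\mathbb R^d$. Write

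$$m_0(\theta)=Em(X,\theta),\qquad \bar m(\theta)=\frac1n\sum_{i=1}^n m(X_i,\theta),\qquad \Lambda=[0,\infty)^p.$$

A *moment inequality model* restricts the parameter only to the *identified region*

$$\Omega=\{\theta\in\Theta: m_0(\theta)\in\Lambda\}.$$

Liao and Jiang (2010, hereafter LJ) obtain a posterior for $\theta$ by treating $\lambda=m_0(\theta)$ as a nuisance parameter in $\Lambda$ and integrating it out of a Gaussian working likelihood. Their Theorem 3.1 makes two assertions. The posterior probability of lying at least $\delta$ away from $\Omega$ vanishes exponentially fast, and the posterior probability of any nonempty open subset of $\Omega$ stays away from zero. Our aim is to prove both as directly as possible.

1.2. *A motivating example.*

EXAMPLE 1.1 (Interval data). Suppose that $Y_1\le Y\le Y_2$, that only $Y_1$ and $Y_2$ are observed, and that the parameter is $EY$. Then $m(X,\theta)=(\theta-Y_1,Y_2-\theta)^T$ and $\Omega=[EY_1,EY_2]$. The Euclidean distance from $\bar m(\theta)$ to $\Lambda$ equals the distance from $\theta$ to $[\bar Y_1,\bar Y_2]$. One expects the likelihood to be of order one where this distance is zero, and to have a Gaussian tail in $\sqrt n$ times the distance elsewhere. Lemma 2.1 confirms this for every model and every $n$.

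1.3. *Literature review and contributions of this paper.* The working likelihood comes from Kim (2002). LJ integrate it in closed form against an exponential prior, which produces a normal orthant probability. They bound that probability coordinate by coordinate, compare several population sets with their sample versions, and apply normal tail estimates outside $\Omega$ and Fatou's lemma inside.

Other work offers a separate route to each half of the theorem. Jiang (2016) derives the total variation limit of a general class of partially identified quasi-posteriors. Under his regularity conditions this gives the lower bound inside $\Omega$, but no exponential rate outside. The argument behind the risk inequality of Jiang and Tanner (2008, Proposition 6), see also Liao and Jiang (2011, Lemma 2.1), can be applied to the pair $(\theta,\lambda)$. It gives exponential decay outside $\Omega$, but says nothing about how the mass is spread inside.

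Here one inequality does both jobs. Its upper half is the classical Gaussian bound for a convex set. Its lower half is the small-ball step of Laplace's method. The useful observation is that, wherever the closest point of $\Lambda$ lies, a fixed fraction of the ball of radius $n^{-1/2}$ around it remains in $\Lambda$. The lower bound therefore loses no power of $n$, and it controls both the normalizing constant and the mass of open subsets of $\Omega$. We need no closed form, no comparison of random sets and no passage to the limit under an integral.

The squared distance in our inequality is the quasi-likelihood ratio statistic used, for instance, by Rosen (2008). It is what results when $\lambda$ is profiled out, as in Chen, Christensen and Tamer (2018). Bounding the numerator and denominator of a posterior separately goes back at least to Schwartz (1965).

The hypotheses require a comment. The proof in LJ uses a uniform law of large numbers, and it uses that the sets $\{\theta:Em_j(X,\theta)=0\}$ are Lebesgue null. Neither fact follows from the assumptions listed in their theorem, and the theorem is false if either is omitted (Section 3.2). We state both explicitly and assume nothing beyond what LJ use.

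Section 2 states the inequality. Section 3 states the theorem and examines its hypotheses, and Section 4 is a brief discussion. The proofs are in Appendices A and B.

## 2. Moment inequality models.

2.1. *Limited information likelihood.* Fix a positive definite $p\times p$ matrix $V$. On $\mathbb R^p$ we use the norm $\|x\|=(x^TV^{-1}x)^{1/2}$ and the associated inner product. Put $\kappa=\det(2\pi V)^{-1/2}$. Let $q$ be a prior density for $\lambda$ on $\Lambda$ such that

$$Q:=\sup_\Lambda q<\infty\quad\text{and}\quad q\text{ is bounded away from zero on bounded subsets of }\Lambda.$$

The prior of LJ, $q(\lambda)=(\prod_j\psi_j)e^{-\psi^T\lambda}$ with all $\psi_j>0$, has these properties. The limited information likelihood is

$$L(\theta)=\kappa n^{p/2}\int_\Lambda e^{-n\|\lambda-\bar m(\theta)\|^2/2}\,q(\lambda)\,d\lambda. \tag{2.1}$$

Given a prior probability distribution $\Pi$ on $\Theta$, the posterior is

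$$P(\theta\in A|X^n)=\frac{\int_A L\,d\Pi}{\int_\Theta L\,d\Pi}.$$

We write $\Pr$ for probability under the law of the data, "w.p.a.1" for "with $\Pr$-probability tending to one," and $\operatorname{vol}$ for Lebesgue measure.

2.2. *A general bound on the likelihood.* Define

$$r_n(\theta)=\sqrt n\,\min_{\lambda\in\Lambda}\|\lambda-\bar m(\theta)\|.$$

The following lemma is deterministic.

LEMMA 2.1. *For every $M>0$ there is a constant $c>0$, depending only on $M$, $V$ and $q$, such that*

$$c\,e^{-(r_n(\theta)+1)^2/2}\le L(\theta)\le Q\,e^{-r_n(\theta)^2/2} \tag{2.2}$$

*whenever $\|\bar m(\theta)\|\le M$. The upper bound holds without this restriction.*

## 3. Posterior properties of moment inequality models.

3.1. *Large-sample analysis.* The first two assumptions are contained in Assumptions 2.1 and 3.1–3.3 of LJ.

ASSUMPTION 3.1. $\Theta$ is compact and $m_0$ is continuous.

ASSUMPTION 3.2. The interior of $\Omega$ is nonempty and dense in $\Omega$. The prior $\Pi$ has a density that is bounded away from zero on $\Omega$.

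By an open subset of $\Omega$ we mean one that is open relative to $\Omega$; this includes the open subsets of $\mathbb R^d$ contained in $\Omega$. Under Assumption 3.2, every nonempty such set meets the interior of $\Omega$, and so has positive volume and positive prior probability.

The next two assumptions are those that LJ use without listing. They assert the first immediately after their Assumption 3.2, and they use the second in the last display of the proof of their Theorem 3.1.

ASSUMPTION 3.3. $\varepsilon_n:=\sup_{\theta\in\Theta}\|\bar m(\theta)-m_0(\theta)\|\to0$ in probability (outer probability, if the supremum is not measurable).

ASSUMPTION 3.4. $\operatorname{vol}\{\theta\in\Omega: m_{0j}(\theta)=0\}=0$ for $j=1,\ldots,p$.

With $\operatorname{dist}$ denoting Euclidean distance, let

$$(\Omega^c)^{-\delta}=\{\theta\in\Theta:\operatorname{dist}(\theta,\Omega)\ge\delta\},\qquad \rho(\theta)=\min_{\lambda\in\Lambda}\|\lambda-m_0(\theta)\|.$$

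THEOREM 3.1 (LJ, Theorem 3.1). *Under Assumptions 3.1–3.3:*

1. *for every $\delta>0$ there is $\alpha>0$ such that*
$$P(\theta\in(\Omega^c)^{-\delta}|X^n)=o_p(e^{-\alpha n});$$
*one may take any $\alpha$ smaller than the infimum of $\rho^2/2$ over $(\Omega^c)^{-\delta}$;*

2. *if Assumption 3.4 also holds, then for every nonempty open $\Xi\subset\Omega$ there is a constant $b>0$ such that $P(\theta\in\Xi|X^n)\ge b$ w.p.a.1. That is, in probability,*
$$\liminf_{n\to\infty}P(\theta\in\Xi|X^n)>0.$$

REMARK 3.1.

1. LJ also assume that $\Omega$ is connected, that the prior density of $\theta$ is continuous and bounded above on $\Omega$, and that $q$ is exponential. We need none of these. Assumption 3.4 serves only to supply one point of $\Xi$ at which all the inequalities are strict.

2. If $\varepsilon_n\to0$ almost surely, the same proof gives both conclusions almost surely.

3. The exponent is exact in the following sense. By (2.2) and (B.1) below, $n^{-1}\ln L\to-\rho^2/2$ uniformly on $\Theta$, in probability. The $L^n$ norms of the bounded function $e^{-\rho^2/2}$ converge to its essential supremum, and $\rho=0$ on $\Omega$. Hence, for every Borel set $A$ with $\Pi(A)>0$,
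$$n^{-1}\ln P(\theta\in A|X^n)\to-\tfrac12\operatorname*{ess\,inf}_{A}\rho^2\qquad\text{in probability},$$
where the essential infimum is taken under $\Pi$.

When Assumption 3.4 fails, the posterior mass of $\Xi$ may remain random in the limit. It still stays away from zero in probability under a pointwise condition, which holds for i.i.d. data with finite variances.

THEOREM 3.2. *Let Assumptions 3.1–3.3 hold and let $\Xi\subset\Omega$ be nonempty and open. If $\sqrt n(\bar m(\theta)-m_0(\theta))=O_p(1)$ for each $\theta\in\Xi$, then $1/P(\theta\in\Xi|X^n)=O_p(1)$.*

3.2. *The role of the assumptions.* In both examples the data are i.i.d., $p=1$, $V=1$, $q(\lambda)=e^{-\lambda}$ and $\Pi$ is uniform. Both satisfy every assumption listed in Theorem 3.1 of LJ.

EXAMPLE 3.1 (Assumption 3.3 cannot be omitted). Let $\Theta=[0,2]$ and $X\sim N(0,1)$. Set $m(X,\theta)=\theta-1+X/\theta$ for $\theta>0$, and $m(X,0)=-1$. Then $m_0(\theta)=\theta-1$, $\Omega=[1,2]$ and Assumption 3.4 holds.

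The event $\{1\le\sqrt n\bar X\le2\}$ has a fixed positive probability. On this event $0\le\bar m(\theta)\le4$, and hence $r_n(\theta)=0$, for all $\theta$ in $I_n=[1/(2\sqrt n),1/\sqrt n]$. For $n\ge4$ we have $I_n\subset(\Omega^c)^{-1/2}$, so Lemma 2.1 with $M=4$ and $Q=1$ gives

$$P(\theta\in(\Omega^c)^{-1/2}|X^n)\ge ce^{-1/2}\,\Pi(I_n)=\frac{ce^{-1/2}}{4\sqrt n}.$$

Thus part 1 of Theorem 3.1 fails.

EXAMPLE 3.2 (Assumption 3.4 cannot be omitted). Let $\Theta=[-1,2]$, let $EX=0$ and set

$$m(X,\theta)=X+\min(\theta,0)+\max(\theta-1,0).$$

Then $\Omega=[0,2]$ and $\varepsilon_n=|\bar X|\to0$. On $[3/2,2]$ we have $0\le\bar m\le2$ w.p.a.1, so by Lemma 2.1 the normalizing constant exceeds a positive constant w.p.a.1. On $\Xi=(0,1)$, $r_n$ equals $R_n=\sqrt n\max(-\bar X,0)$. Hence, for some constant $C$,

$$P(\theta\in\Xi|X^n)\le Ce^{-R_n^2/2}\qquad\text{w.p.a.1}.$$

If $X\sim N(0,1)$, then for each $t>0$ the probability $\Pr(R_n>t)$ is positive and does not depend on $n$. So no constant $b>0$ satisfies part 2 of Theorem 3.1.

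If $X$ is symmetric stable with index $3/2$, then $\sqrt n\bar X$ has the law of $n^{1/6}X$, and $\Pr(R_n>t)\to1/2$ for each $t>0$. In this case even the conclusion of Theorem 3.2 fails.

## 4. Discussion.

Lemma 2.1 compares integrating out the bias parameter with profiling it out. The integrated likelihood lies between constant multiples of $e^{-(r_n+1)^2/2}$ and of the normalized profile likelihood $e^{-r_n^2/2}$, with constants free of $n$. This is why the form of $q$ does not affect Theorem 3.1, as LJ anticipated in their Section 3.1. The theorem supplies the two hypotheses of their general result on set estimation. We have not revisited their separate results on moment and model selection.

## APPENDIX A: PROOFS FOR SECTION 2

**A.1. Proof of Lemma 2.1.** Write $x=\bar m(\theta)$ and $r=r_n(\theta)$. Let $\lambda^*$ be the point of $\Lambda$ closest to $x$, so that $\sqrt n\|\lambda^*-x\|=r$.

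*Upper bound.* Since $\Lambda$ is convex, $\langle\lambda-\lambda^*,\lambda^*-x\rangle\ge0$ for all $\lambda\in\Lambda$. Thus $n\|\lambda-x\|^2\ge r^2+n\|\lambda-\lambda^*\|^2$ on $\Lambda$, and (2.1) gives

$$L(\theta)\le Qe^{-r^2/2}\cdot\kappa n^{p/2}\int_{\mathbb R^p}e^{-n\|\lambda-\lambda^*\|^2/2}\,d\lambda=Qe^{-r^2/2}.$$

*Lower bound.* Let $U=\{u\in\Lambda:\|u\|\le1\}$. The set $\lambda^*+n^{-1/2}U$ lies in $\Lambda$ and has volume $n^{-p/2}\operatorname{vol}(U)$. Its points satisfy $\sqrt n\|\lambda-x\|\le r+1$. They also satisfy $\|\lambda\|\le2M+1$, because $0\in\Lambda$ implies $\|\lambda^*-x\|\le\|x\|\le M$. Restricting the integral in (2.1) to this set gives the lower bound, with

$$c=\kappa\operatorname{vol}(U)\inf\{q(\lambda):\lambda\in\Lambda,\ \|\lambda\|\le2M+1\}>0.\qquad\square$$

## APPENDIX B: PROOFS FOR SECTION 3

**B.1. Proof of Theorem 3.1.** Take $M=1+\max_\Theta\|m_0\|$. On the event $\{\varepsilon_n\le1\}$, which holds w.p.a.1, (2.2) is valid for all $\theta\in\Theta$. Since the distance to a set is 1-Lipschitz,

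$$|r_n(\theta)/\sqrt n-\rho(\theta)|\le\varepsilon_n\qquad\text{for all }\theta\in\Theta. \tag{B.1}$$

1. We may assume that the compact set $F=(\Omega^c)^{-\delta}$ is nonempty. The function $\rho$ is continuous and vanishes exactly on $\Omega$, so $\Delta=\min_F\rho>0$. By (B.1), $r_n\ge\sqrt n(\Delta-\varepsilon_n)$ on $F$ and $r_n\le\sqrt n\,\varepsilon_n$ on $\Omega$. When $\varepsilon_n\le\min(1,\Delta)$, (2.2) therefore gives

$$P(\theta\in F|X^n)\le\frac{\sup_FL}{\Pi(\Omega)\inf_\Omega L}\le\frac{Q}{c\,\Pi(\Omega)}\exp\Big\{-\frac n2\Big[(\Delta-\varepsilon_n)^2-(\varepsilon_n+n^{-1/2})^2\Big]\Big\}.$$

The term in square brackets tends to $\Delta^2$ in probability. So the right-hand side is $o_p(e^{-\alpha n})$ for every $\alpha<\Delta^2/2$.

2. Since $\operatorname{vol}(\Xi)>0$, Assumption 3.4 shows that $B=\{\theta\in\Xi:\min_jm_{0j}(\theta)>\eta\}$ is nonempty for some $\eta>0$. It is open in $\Omega$, so $\Pi(B)>0$. By Assumption 3.3, w.p.a.1 we have $\bar m(\theta)\in\Lambda$, that is, $r_n(\theta)=0$, for all $\theta\in B$. Then (2.2) gives $L\ge ce^{-1/2}$ on $B$ and $L\le Q$ on $\Theta$, so

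$$P(\theta\in\Xi|X^n)\ge ce^{-1/2}\,\Pi(B)/Q>0.\qquad\square$$

**B.2. Proof of Theorem 3.2.** Keep the same $M$ and $c$. For $\theta\in\Xi$ we have $m_0(\theta)\in\Lambda$, so $r_n(\theta)\le\sqrt n\|\bar m(\theta)-m_0(\theta)\|=O_p(1)$. Hence $s_t(\theta)=\sup_n\Pr(r_n(\theta)>t)\to0$ as $t\to\infty$. By Markov's inequality and Fubini's theorem, for all $n$,

$$\Pr\Big(\Pi\{\theta\in\Xi:r_n(\theta)>t\}>\tfrac12\Pi(\Xi)\Big)\le\frac{2}{\Pi(\Xi)}\int_\Xi s_t\,d\Pi.$$

The right-hand side tends to zero as $t\to\infty$, by bounded convergence. If the event on the left does not occur and $\varepsilon_n\le1$, then (2.2) gives

$$P(\theta\in\Xi|X^n)\ge\frac{c}{2Q}\,e^{-(t+1)^2/2}\,\Pi(\Xi).$$

Letting first $n\to\infty$ and then $t\to\infty$ proves the claim. $\square$

## REFERENCES

CHEN, X., CHRISTENSEN, T. M. and TAMER, E. (2018). Monte Carlo confidence sets for identified sets. *Econometrica* **86** 1965–2018.

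JIANG, W. (2016). On limiting distribution of quasi-posteriors under partial identification. arXiv:1610.01747.

JIANG, W. and TANNER, M. A. (2008). Gibbs posterior for variable selection in high-dimensional classification and data mining. *Ann. Statist.* **36** 2207–2231.

KIM, J.-Y. (2002). Limited information likelihood and Bayesian analysis. *J. Econometrics* **107** 175–193.

LIAO, Y. and JIANG, W. (2010). Bayesian analysis in moment inequality models. *Ann. Statist.* **38** 275–316.

LIAO, Y. and JIANG, W. (2011). Posterior consistency of nonparametric conditional moment restricted models. *Ann. Statist.* **39** 3003–3031.

ROSEN, A. M. (2008). Confidence sets for partially identified parameters that satisfy a finite number of moment inequalities. *J. Econometrics* **146** 107–117.

SCHWARTZ, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* **4** 10–26.
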